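\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\clar}{clar}

\title{Local false discovery rates under the zero assumption:\\
short proofs from the posterior at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian signal-plus-noise model, local false discovery rates computed under the zero density assumption target the complementary local activity rate (clar). Xiang, Ignatiadis and McCullagh support this interpretation with three theorems. These identify the extremal two-groups model, characterize the signal distributions compatible with the assumption, and show that under sparsity the clar approximates the posterior probability of a small interval about zero. We derive all three, in two short arguments, from the posterior distribution of the signal given an observation equal to zero. The interval approximation reduces to one second-moment bound and bounded convergence. Its proof uses neither symmetry nor an exceedance measure, so both hypotheses can be dropped.
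\end{abstract}

\section{Introduction}

Consider a signal $X$ observed in Gaussian noise,
\begin{equation}
\label{eq:model}
X \sim \P, \qquad Y \mid X \sim \mathrm{N}(X,1).
\end{equation}
With $\phi$ the standard normal density, $Y$ has density $m(y) = \int \phi(y-x)\,\P(\dd x)$, and the posterior distribution given $Y=y$ is $\phi(y-x)\,\P(\dd x)/m(y)$. A two-groups model \citep{efron2001} is a representation
\begin{equation}
\label{eq:twogroups}
m(y) = (1-\eta_1)\phi(y) + \eta_1 f_1(y), \qquad y \in \R,
\end{equation}
in which $\eta_1 \in [0,1]$ and $f_1$ is a probability density. Let $\cH$ be the set of weights $\eta_1$ for which such a representation exists. Empirical Bayes practice often selects a weight by the following rule \citep{efron2010}.

\begin{assumption}[Zero density assumption]
\label{ass:zda}
The weight in \eqref{eq:twogroups} satisfies $m(0) = (1-\eta_1)\phi(0)$.
\end{assumption}

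We call $\P$ \emph{compatible} if some $\eta_1 \in \cH$ satisfies Assumption~\ref{ass:zda}. Building on \citet{mp2018}, \citet*{xim}, henceforth XIM, describe the outcome of this rule through the sparsity rate and the complementary local activity rate,
\begin{equation}
\label{eq:defs}
\rho_1 := \int (1-e^{-x^2/2})\,\P(\dd x) \in [0,1), \qquad
\clar(y) := \frac{(1-\rho_1)\phi(y)}{m(y)}.
\end{equation}
Their account rests on three theorems.\footnote{Our numbering of results in XIM follows the version dated March 2025.} Theorem~2.2 states that $\cH=[\rho_1,1]$ for symmetric $\P$. Theorem~6.1 states that $\P$ is compatible exactly when $\E\{X \mid Y=0\}=0$. Theorem~5.3 states that, in a sparse limit, $\clar(y)$ is asymptotically equivalent to $\P(|X|<\gamma/|y| \mid Y=y)$ for each $\gamma>0$.

We prove all three directly from the definitions above.

\begin{itemize}[leftmargin=*]
\item In Section~\ref{sec:zero}, we express the marginal density and every posterior probability in terms of a single random variable $Z$, distributed as $X$ given $Y=0$.
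\item Section~\ref{sec:twogroups} proves Theorems~2.2 and~6.1 of XIM together. Both come down to whether the moment generating function of $Z$ is smallest at the origin.
\item Section~\ref{sec:sparse} proves Theorem~5.3 of XIM under weaker hypotheses, by showing that $yZ \to 0$ in probability. The simplification is greatest here. As a by-product, we obtain a non-asymptotic error bound with optimal constants.
\end{itemize}

The interpretation and the three theorems are due to XIM, and our aim is to shorten the route to them. Section~\ref{sec:discussion} compares the proofs and gives the sources of the ingredients.

\section{The posterior distribution at zero}
\label{sec:zero}

Let $Z$ have the distribution of $X$ given $Y=0$, that is,
\begin{equation}
\label{eq:Z}
Z \sim (1-\rho_1)^{-1} e^{-x^2/2}\,\P(\dd x).
\end{equation}
Since $\phi(y-x) = \phi(y)\,e^{xy}\,e^{-x^2/2}$, every Borel set $B$ satisfies
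\[
\int_B \phi(y-x)\,\P(\dd x) = (1-\rho_1)\,\phi(y)\,\E\big[e^{yZ}\,1\{Z \in B\}\big].
\]
Taking $B=\R$ gives the first identity below, and dividing by $m(y)$ gives the second:
\begin{align}
m(y) &= (1-\rho_1)\,\phi(y)\,M(y), \qquad M(y) := \E\,e^{yZ}, \label{eq:marginal}\\
\P(X \in B \mid Y=y) &= \clar(y)\,\E\big[e^{yZ}\,1\{Z \in B\}\big]. \label{eq:posterior}
\end{align}
By \eqref{eq:marginal}, the moment generating function $M$ is finite on $\R$. It is therefore differentiable, with $M(0)=1$ and $M'(0) = \E Z = \E\{X \mid Y=0\}$.

\section{Two-groups models and compatibility}
\label{sec:twogroups}

We first determine when the zero density assumption can be imposed, and which weight it selects.

\begin{theorem}[XIM, Theorems 2.2 and 6.1]
\label{thm:twogroups}
For any signal distribution $\P$, the following are equivalent:
\[
\textup{(a)}\ \ \E\{X \mid Y=0\}=0; \qquad
\textup{(b)}\ \ \cH = [\rho_1,1]; \qquad
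\textup{(c)}\ \ \P \text{ is compatible}.
\]
In particular, all three hold when $\P$ is symmetric about the origin.
\end{theorem}

\begin{proof}
Let $\eta_1 \in [0,1]$. The continuous function $m-(1-\eta_1)\phi$ has integral $\eta_1$, so it equals $\eta_1$ times a density exactly when it is non-negative. By \eqref{eq:marginal},
\begin{equation}
\label{eq:criterion}
\eta_1 \in \cH \iff 1-\eta_1 \le (1-\rho_1)M(y) \ \text{ for all } y.
\end{equation}
At $y=0$ this inequality reads $\eta_1 \ge \rho_1$, and Assumption~\ref{ass:zda} reads $\eta_1=\rho_1$. Hence each of (b) and (c) is equivalent to $M \ge 1$ on $\R$.

If $\E Z=0$, then $M(y) \ge \E(1+yZ) = 1$. Conversely, if $M \ge 1$, then the origin minimizes $M$, so $\E Z = M'(0)=0$. Finally, symmetry of $\P$ implies symmetry of $Z$, and so implies (a).
\end{proof}

For compatible $\P$, the zero density assumption thus selects $\eta_1=\rho_1$. The resulting local false discovery rate $(1-\eta_1)\phi(y)/m(y)$ is $\clar(y)$.

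\section{Approximation by a central interval}
\label{sec:sparse}

We next ask what the clar says about the size of the signal. For $\gamma>0$ and $y \ne 0$, write
\[
R_\gamma(y) := \frac{\P(|X|<\gamma/|y| \mid Y=y)}{\clar(y)}.
\]
Here $\clar(y)$ is defined by \eqref{eq:defs}, whether or not $\P$ is compatible.

\begin{theorem}
\label{thm:interval}
Let the signal distribution $\P=\P_\nu$ and the point $y=y_\nu \ne 0$ vary in any way such that $\rho_1 \to 0$ and $\rho_1y^2 \to 0$ as $\nu \to 0$. Then $R_\gamma(y) \to 1$ for every $\gamma>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:posterior}, $R_\gamma(y) = \E\,g(yZ)$, where $g(t) := e^t\,1\{|t|<\gamma\}$. The inequality $u \le e^u-1$ and the definition \eqref{eq:Z} give
\begin{equation}
\label{eq:moment}
\E\{(yZ)^2\} \le 2y^2\,\E\big(e^{Z^2/2}-1\big) = \frac{2\rho_1y^2}{1-\rho_1}.
\end{equation}
Hence $yZ \to 0$ in probability. Since $g$ is bounded and is continuous at zero, $\E\,g(yZ) \to g(0)=1$.
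\end{proof}

\subsection{The sparse-limit theorem as a special case}

Theorem~5.3 of XIM reaches the same conclusion for symmetric $\P_\nu$ under the following hypotheses.
\begin{enumerate}[label=(\roman*)]
\item The family has a sparse limit with rate $r_\nu \to 0$ and exceedance measure $H$. This means that $\int (1-e^{-x^2/2})\,H(\dd x)=1$, and that $r_\nu^{-1}\int w\,\dd\P_\nu \to \int w\,\dd H$ for every bounded continuous $w$ with $w(x)/x^2$ bounded.
\item The point $y$ solves $\int \{\cosh(xy)-1\}e^{-x^2/2}\,\P_\nu(\dd x) = \omega$ for a fixed $\omega>0$.
\item $|y| = o(r_\nu^{-1/2})$.
\end{enumerate}
XIM write $\rho_1$ for the rate $r_\nu$, and indeed the choice $w(x)=1-e^{-x^2/2}$ in (i) shows that $\rho_1/r_\nu \to 1$. Thus (i) gives $\rho_1 \to 0$, (ii) gives $y \ne 0$, and (iii) gives $\rho_1y^2 \to 0$. Theorem~\ref{thm:interval} therefore contains their theorem in full.

\begin{example}
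Let $L(\lambda)$ be the centered Laplace distribution with scale $\lambda$, and take the continuous spike-and-slab family $\P_\nu = (1-\nu)L(\nu^{1/2})+\nu L(1)$, of the type studied by \citet{rockova2018}. XIM note in their Example~5.2 that it has no exceedance measure, so (i) fails. However, $\rho_1 \le \E(X^2)/2 \le 2\nu$, so Theorem~\ref{thm:interval} applies whenever $y\neq 0$ and $\nu y^2 \to 0$.
\end{example}

\subsection{A non-asymptotic error bound}

The proofs of the three theorems are now complete. Since \eqref{eq:moment} involves no limit, it also quantifies the approximation for a single signal distribution.

\begin{proposition}
\label{prop:bound}
Let $\P$ be symmetric, $\gamma>0$ and $y \ne 0$. Then
\[
-\Delta \le R_\gamma(y)-1 \le (\cosh\gamma-1)\,\Delta,
\qquad \text{where } \Delta := \frac{2\rho_1y^2}{\gamma^2(1-\rho_1)}.
\]
\end{proposition}

\begin{proof}
By symmetry, $R_\gamma(y) = \E\,g_0(yZ)$, where $g_0(t) := \cosh(t)\,1\{|t|<\gamma\}$ is the even part of $g$. The power series of $\cosh$ shows that $(\cosh t-1)/t^2$ increases with $|t|$. Consequently,
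\begin{equation}
\label{eq:quadratic}
-t^2/\gamma^2 \le g_0(t)-1 \le (\cosh\gamma-1)\,t^2/\gamma^2 \qquad \text{for all } t.
\end{equation}
Set $t=yZ$, take expectations and apply \eqref{eq:moment}.
\end{proof}

\begin{example}
Fix $t>0$, take $\P = (\delta_a+\delta_{-a})/2$ and $y=t/a$, and let $a \downarrow 0$. Then $Z \sim \P$ and $R_\gamma(y)=g_0(t)$, while $\rho_1y^2 \to t^2/2$ and $\Delta \to t^2/\gamma^2$. The choices $t=\gamma$ and $t \uparrow \gamma$ show that neither constant in Proposition~\ref{prop:bound} can be improved. Moreover, $g_0(t) \ne 1$ for every $t>0$. The condition $\rho_1y^2 \to 0$ in Theorem~\ref{thm:interval} therefore cannot be relaxed to $\rho_1y^2 \le c$ for any $c>0$.
\end{example}

\section{Discussion}
\label{sec:discussion}

\paragraph*{On the earlier proofs:}
XIM prove their Theorem~5.3 by using symmetry to split the posterior probability into a main term and two error integrals. They bound one by Markov's inequality and the other by a quadratic majorant of $\cosh-1$, and in both cases they pass from $\P_\nu$ to the exceedance measure. The second passage requires care: its integrand is discontinuous and moves with $\nu$, whereas (i) concerns a fixed continuous function. In Theorem~\ref{thm:interval}, all dependence on $\nu$ is carried by the variable $yZ$, and the function $g$ is fixed. This removes the splitting, the two separate estimates and the passage to $H$. We know of no other proof of their theorem.

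Their other two proofs were already short, and the saving there is more modest. For Theorem~2.2, XIM construct the extremal density $f_1$, fill in the interval by convexity, and exclude smaller weights through a second mixture representation. For Theorem~6.1, they use strict convexity to decompose $m$ at the minimizer of $m/\phi$, which may lie at infinity. Reading \eqref{eq:criterion} at the origin makes these constructions unnecessary and treats both theorems at once.

\paragraph*{Connections to related work:}
The ingredients are known. Identities \eqref{eq:marginal} and \eqref{eq:posterior} express the exponential family structure behind Tweedie's formula \citep{efron2011}. Criterion \eqref{eq:criterion} is the standard description of the largest null weight as the infimum of a density ratio \citep{gw2004,bls2010,ps2016}.

The distribution of $Z$ appears in \citet[Sections~3.3 and~5.4]{mp2018}, who also relate the activity rate to low-threshold exceedances at fixed $y$. Their Section~3.5 contains the analogue of \eqref{eq:moment} for exceedance measures and the quadratic majorant in \eqref{eq:quadratic}. XIM use the same distribution, together with $1/M$, in their Appendix~A.4 to construct an activity indicator. The inequality $e^u \ge 1+u$ and the first-order condition at a minimum both occur in their proof of Theorem~6.1. What we add is the reduction of the interval approximation to $yZ \to 0$, with its consequences, and the joint treatment of the other two theorems. In a different direction, \citet{xfisw2026} develop a version of the clar for an unknown symmetric null density.

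\paragraph*{On the choice of $\gamma$:}
Theorem~\ref{thm:interval} holds for every $\gamma$. In a separate result, Proposition~A.1, XIM propose particular thresholds and state that their relative error is $o(\rho_1)$. We do not reprove that refinement, and its first case needs a small correction. Let $\P$ be the centered Cauchy distribution with scale $\sigma \to 0$, and let $|y| \to \infty$ with $\sigma y^2 \to 0$. We show in the Appendix that
\begin{equation}
\label{eq:cauchy}
R_\gamma(y)-1 = \frac{2\sigma|y|}{\pi\gamma}\{J(\gamma)-1\} + \rho_1 + o(\rho_1),
\qquad J(\gamma) := \sum_{j=1}^\infty \frac{\gamma^{2j}}{(2j)!\,(2j-1)}.
\end{equation}
Their recommended value $\gamma \approx 1.377$ solves $J(\gamma)=1$, so it is the unique constant that cancels the leading error. The error that remains is asymptotic to $\rho_1$, and so is not $o(\rho_1)$. This leaves a question: under what conditions on the family does the exceedance measure alone determine a threshold with relative error $o(\rho_1)$?

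\appendix
\section{Appendix}

The following calculation supports the last paragraph of Section~\ref{sec:discussion} and is not used elsewhere.

\begin{proof}[Proof of \eqref{eq:cauchy}]
The signal density is $\sigma/\{\pi(\sigma^2+x^2)\}$, so monotone convergence gives
\[
\rho_1/\sigma \to \frac1\pi\int \frac{1-e^{-x^2/2}}{x^2}\,\dd x = \sqrt{2/\pi}.
\]
The variable $T := yX$ is Cauchy with scale $s := \sigma|y|$. By \eqref{eq:Z}, \eqref{eq:posterior} and symmetry,
\[
(1-\rho_1)R_\gamma(y) = \E\{g_0(T)\,e^{-X^2/2}\}.
\]
Deleting the factor $e^{-X^2/2}$ changes the right side by at most
\[
\cosh\gamma \int_{|x|<\gamma/|y|} \frac{x^2}{2}\,\frac{\sigma}{\pi x^2}\,\dd x
= \frac{\sigma\gamma\cosh\gamma}{\pi|y|} = o(\sigma).
\]
The function $k(t) := \{g_0(t)-1\}/t^2$ is bounded, by \eqref{eq:quadratic}. Integrating its power series on $|t|<\gamma$, and $-t^{-2}$ elsewhere, gives $\int k(t)\,\dd t = 2\{J(\gamma)-1\}/\gamma$. Therefore
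\[
\E\,g_0(T)-1 = \frac{s}{\pi}\int k(t)\Big(1-\frac{s^2}{s^2+t^2}\Big)\,\dd t
= \frac{2s}{\pi\gamma}\{J(\gamma)-1\} - s^2\,\E\,k(T).
\]
The last term is $O(\sigma^2y^2) = o(\sigma)$, and so
\[
(1-\rho_1)R_\gamma(y) = 1+\frac{2s}{\pi\gamma}\{J(\gamma)-1\}+o(\rho_1).
\]
Dividing by $1-\rho_1$ and using $s \to 0$ yields \eqref{eq:cauchy}.
\end{proof}

\end{document}
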